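\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pd}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Con}{C_0^\infty}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\begin{document}

\title[Hardy's inequality and Willmore energy]{Hardy's inequality and the Willmore energy of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

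\begin{abstract}
The Hardy inequality
\[
\int_\Omega|\nabla f|^p\,dx\ge\Big(\frac{p-1}{p}\Big)^p\int_\Omega\{1-C\one_\Sigma\}\frac{|f|^p}{\delta^p}\,dx,
\qquad \int_\Sigma\frac{dx}{\delta^n}\le C\,\W(\Omega),
\]
is proved for every domain $\Omega\subset\R^n$, $n\ge3$, with $C^2$ boundary and a suitable set $\Sigma\subset\Omega$. Here $\delta$ is the distance to the boundary, and $\W(\Omega)$ is the integral of the $(n-1)$th power of the mean curvature over the part of $\pd\Omega$ where mean convexity fails. The inequality holds for $1<p\le(n+1)/2$, a range which is optimal, and for all $p>1$ if $\R^n\setminus\Omega$ has no bounded component. If $\W(\Omega)$ is small, the sharp Hardy inequality holds with no correction. In general $-\Delta-1/(4\delta^2)$ has at most $C\,\W(\Omega)$ negative eigenvalues. All constants depend only on $n$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

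Let $\Omega\subsetneq\R^n$ be a domain, let $\delta(x)=\dist(x,\R^n\setminus\Omega)$ and let $1<p<\infty$. We are concerned with the way in which the curvature of $\pd\Omega$ governs the inequality
\begin{equation}\label{hardy}
\int_\Omega|\nabla f|^p\,dx\ge c(p,\Omega)\int_\Omega\frac{|f|^p}{\delta^p}\,dx,\qquad f\in\Con(\Omega),
\end{equation}
in which $c(p,\Omega)$ denotes the best constant. Put
\[
\alpha=\frac{p-1}{p}.
\]
If the boundary is $C^2$ then $c(p,\Omega)\le\alpha^p$, and equality holds for convex domains; see \cite{MMP} and \cite{MS}. We say that the \emph{sharp} Hardy inequality holds in $\Omega$ when $c(p,\Omega)=\alpha^p$. It fails in some smooth bounded domains \cite{MMP}. For $p=2$ and any bounded $C^2$ domain, Brezis and Marcus \cite{BM} restored it by adding a multiple of $\int_\Omega|f|^2$, the multiple depending on $\Omega$.

Balinsky, Evans and Lewis \cite{BEL} proposed looking for inequalities
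\begin{equation}\label{bel}
\int_\Omega|\nabla f|^p\,dx\ge\alpha^p\int_\Omega\{1+a(x)\}\frac{|f|^p}{\delta^p}\,dx
\end{equation}
with $a$ determined by the geometry of $\pd\Omega$. They obtained $a=-\delta\Delta\delta/\alpha$ for functions supported away from the ridge of $\Omega$, and expressed $\Delta\delta$ through the principal curvatures. Lewis, Li and Li \cite{LLL} then proved the sharp inequality for all weakly mean convex $C^2$ domains, by showing that these satisfy the condition $\Delta\delta\le0$ of \cite{BFT}; see also \cite{P}. They also showed that a small pointwise violation of mean convexity can destroy it.

Outside the mean convex class, the sharp inequality with $p=2$ is known for annuli when $n\ge3$ \cite{MMP}, under a pointwise condition on $\Delta\delta$ adapted to exterior domains \cite{G}, and under an exterior ball condition with radius comparable to the inradius \cite{Av}. In the plane there are Ancona's bound $c(2,\Omega)\ge1/16$ for simply connected domains \cite{A}, and exact values for sectors and certain polygons \cite{D}, \cite{BT}. The subject is surveyed in \cite{B}; for upper bounds on arbitrary domains see the recent preprint \cite{X}.

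Our aim is to treat all $C^2$ domains, bounded or not and of any topology, by means of a single curvature integral. Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\pd\Omega$. As in \cite{BEL}, they are non-positive when $\Omega$ is convex. Set
\begin{equation}\label{defW}
h=\max\Big\{0,\frac{\kappa_1+\dots+\kappa_{n-1}}{n-1}\Big\},\qquad
\W(\Omega)=\int_{\pd\Omega}h^{n-1}\,d\sigma .
\end{equation}
The number $\W(\Omega)$ is invariant under dilations and vanishes exactly for weakly mean convex domains. In $\R^3$ it is the Willmore energy of the mean concave part of the boundary. There are three main results.

First, let $n\ge3$ and $1<p\le(n+1)/2$. We show in Theorem~\ref{Tmain} that \eqref{bel} holds for all $f\in\Con(\Omega)$ with
\begin{equation}\label{intro1}
a=-C\one_\Sigma,\qquad \int_\Sigma\frac{dx}{\delta^n}\le C\,\W(\Omega),\qquad C=C(n,p).
\end{equation}
So the correction is confined to a set whose volume in the quasihyperbolic metric $|dx|/\delta$ is bounded by the curvature integral. If $\R^n\setminus\Omega$ has no bounded component, this is true for every $p>1$, and $\Sigma$ is simply the set where $\delta h$ exceeds a fixed constant. By contrast, outside a ball $\delta\Delta\delta$ tends to $n-1$ at infinity, so the coefficient of \cite{BEL} is not integrable against $\delta^{-n}dx$.

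Secondly, for all $n\ge2$ and $p>1$ there is $\eps_0(n,p)>0$ such that
\begin{equation}\label{intro2}
\W(\Omega)\le\eps_0(n,p)\quad\Longrightarrow\quad c(p,\Omega)=\alpha^p ;
\end{equation}
see Theorem~\ref{Tgap}. Thus mean convexity can be relaxed after all, provided that its failure is measured in a scale invariant way. No bound on the inradius, and no pointwise bound on the curvature, is needed. For large $\W$ and $p<n$ we obtain $c(p,\Omega)\ge c\,\W(\Omega)^{-p/n}$.

Thirdly, for $n\ge3$,
\begin{equation}\label{intro3}
\#\Big\{\text{negative eigenvalues of }-\Delta-\frac1{4\delta^2}\Big\}\le C(n)\,\W(\Omega);
\end{equation}
see Theorem~\ref{Tclr}. This is a Cwikel--Lieb--Rozenblum inequality in which the mean curvature of the boundary plays the part of the potential. For bounded $C^2$ domains the essential spectrum of $-\delta^2\Delta$ in $L^2(\delta^{-2}dx)$ is $[1/4,\infty)$ \cite{De}, and \eqref{intro3} bounds the number of eigenvalues below it. Frank and Loss \cite{FL} proved bounds of this kind for an external potential, on convex domains or with $\delta$ replaced by a mean distance. We know of no earlier estimate of the form \eqref{intro1}, \eqref{intro2} or \eqref{intro3} for $n\ge3$.

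The main difficulty is geometric. Along a single normal ray, the sharp inequality survives until $\delta$ reaches the order of $1/h$. Beyond that point the Jacobian bound of Heintze and Karcher \cite{HK} gives quasihyperbolic volume at most $C\,\W(\Omega)$ \emph{on each dyadic scale of $\delta$}, and the sum over the scales diverges. Theorem~\ref{Tgeo}, in Section~2, shows that the divergence is real only in shells around small, isolated pieces of the complement. In those shells one can use Hardy's inequality for the exterior of a ball.

Several tools are borrowed. Lemma~\ref{Lproj} begins with an estimate of Federer's type \cite{F}, and the proof of Theorem~\ref{Tgeo} adapts De Giorgi's isoperimetric lemma and a covering argument in the style of Krylov and Safonov. Lemma~\ref{Lsob} combines Maz'ya's truncation method \cite{M} with the use of an $L^1$ Hardy inequality made by Filippas, Maz'ya and Tertikas \cite{FMT}. Eigenvalues are counted with the theorem of \cite{LS} and \cite{FLS}, as in \cite{FL}.

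The Hardy inequalities are proved in Section~3 and the eigenvalue bounds in Section~4. The examples of Section~5 show that the range of $p$ in \eqref{intro1}, the restriction $n\ge3$ and the powers of $\W$ cannot be improved. We do not determine the best value of $\eps_0$; we show that it is at most $4\pi$ when $n=3$ and $p=2$.

\section{Normal rays and the mean curvature}

Throughout, $\Omega\subsetneq\R^n$ is a domain with $C^2$ boundary: near each boundary point it is, after a rotation, the region above the graph of a $C^2$ function. No uniformity is assumed. We write
\[
m=n-1,\qquad K=\R^n\setminus\Omega,\qquad \W=\W(\Omega),\qquad \nu(A)=\int_A\frac{dx}{\delta^n}.
\]
For $x\in\R^n$ let $N(x)$ be a Borel choice of a point of $K$ nearest to $x$. The letters $c$ and $C$ denote positive constants which never depend on $\Omega$.

Let $\n$ be the inward unit normal, so that the $\kappa_i$ are the eigenvalues of $D\n$. For $y\in\pd\Omega$ put
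\begin{gather*}
\Gamma(y,t)=y+t\n(y),\qquad J(y,t)=\prod_{i=1}^m(1+t\kappa_i(y)),\\
\ell(y)=\sup\{t>0:\delta(\Gamma(y,t))=t\}\in(0,\infty].
\end{gather*}
We recall some standard facts (cf.\ \cite{BEL}, \cite{LLL}). The function $\ell$ is upper semicontinuous. If $0<t<\ell(y)$, then $y$ is the only nearest point of $x=\Gamma(y,t)$, and $1+t\kappa_i>0$ for all $i$. By the inverse function theorem, $N$ is $C^1$ near such an $x$, and $DN(x)$ is symmetric with eigenvalues $0$ and $(1+t\kappa_i)^{-1}$. Let $\Omega'$ be the Borel set of these points. On $\Omega'$ we regard $h$, $\ell$ and $\kappa_i$ as functions of $x$, by evaluating them at $N(x)$.

The ridge $\Omega\setminus\Omega'$ lies in the image of the graph of $\ell$ under the $C^1$ map $\Gamma$, so it is a null set. It need not be closed. By the area formula,
\begin{equation}\label{area}
\int_\Omega\varphi\,dx=\int_{\pd\Omega}\int_0^{\ell(y)}\varphi(\Gamma(y,t))J(y,t)\,dt\,d\sigma(y).
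\end{equation}
For $0<t<\ell$ the positive numbers $1+t\kappa_i$ have mean at most $1+th$. Hence
\begin{equation}\label{Jbound}
1+t\kappa_i\le m(1+th),\qquad J\le(1+th)^m .
\end{equation}
Also, since $\kappa_i/(1+t\kappa_i)\le\min\{\kappa_i,1/t\}$,
\begin{equation}\label{lap}
\Delta\delta=\frac{\pd_tJ}{J}=\sum_{i=1}^m\frac{\kappa_i}{1+t\kappa_i}\le m\min\Big\{h,\frac1t\Big\}\quad\text{on }\Omega'.
\end{equation}

Fix $0<\lambda\le1/4$, to be chosen in Section~3, and define the \emph{far set}
\[
F=\{x\in\Omega':\delta h>\lambda\}.
\]
On $F$ we have $J\le(2th/\lambda)^m$, and \eqref{area} gives at once the following bounds.

\begin{Lemma}\label{Lvol}
For $R>0$, $s<n$ and $\gamma>0$,
\[
\int_{F\cap\{\delta<R\}}\frac{dx}{\delta^s}\le C\,\W R^{n-s},\qquad
\int_F\frac{dx}{\delta^{n+2\gamma}}\le C\int_{\pd\Omega}h^{m+2\gamma}\,d\sigma,
\]
where the constants depend on $n$, $\lambda$, and on $s$ or $\gamma$.
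\end{Lemma}

We need the borderline case $s=n$. It is false as it stands, since $\nu(F)=\infty$ outside a ball. The next definition isolates the obstruction.

A non-empty compact set $Q\subset K$ is a \emph{cluster} if the numbers
\[
d=\diam Q,\qquad D=\dist(Q,K\setminus Q)\in[0,\infty]
\]
satisfy $D>4d$. A cluster is relatively open in $K$, so $d>0$. For each cluster fix a point $z\in Q$, write $\rho=|x-z|$, and define the \emph{shell}
\[
S_Q=\{x\in\R^n:2d<\rho<D/2\}.
\]

\begin{Lemma}\label{Lcluster}
There are at most $2\W/|\Sph^m|$ clusters, and there are none if $K$ has no bounded component. The shells are pairwise disjoint subsets of $\Omega$, and
\begin{equation}\label{shell}
\rho/2\le\rho-d\le\delta\le\rho\quad\text{on }S_Q.
\end{equation}
\end{Lemma}

\begin{proof}
The components of $K$ are relatively open and closed. Let $Q_0$ be a bounded one. At a point of $Q_0$ where $e\cdot x$ is maximal, $e$ being any unit vector, we have $\n=e$ and all $\kappa_i\ge0$. So the Gauss map takes the part of $\pd Q_0$ where all $\kappa_i\ge0$ onto $\Sph^m$. Its Jacobian there is at most $h^m$, and we obtain Willmore's inequality $\int_{\pd Q_0}h^m\,d\sigma\ge|\Sph^m|$. Hence the number $k$ of bounded components is at most $\W/|\Sph^m|$.

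Every cluster is a union of bounded components. If two clusters $Q,Q'$ meet and $d\le d'$, then each point of $Q$ is at distance less than $D'$ from $Q'$, so $Q\subset Q'$. A family of non-empty subsets of a $k$-element set, any two of which are nested or disjoint, has at most $2k$ members.

If $x\in S_Q$, then $\dist(x,K\setminus Q)\ge D-\rho>\rho$. So $N(x)\in Q$, and \eqref{shell} follows. If $x$ lay in the shells of two distinct clusters, these would meet at $N(x)$, and we could suppose $Q\subsetneq Q'$. Then $d'\ge D$, and \eqref{shell} would give $D\le d'<\delta(x)<D/2$, which is absurd.
\end{proof}

\begin{Theorem}\label{Tgeo}
If $n\ge3$ and $\W<\infty$, then
\[
\nu\Big(F\setminus\bigcup_QS_Q\Big)\le C(n,\lambda)\,\W .
\]
\end{Theorem}

The points which cause trouble are those lying on long rays that spread in every direction. For $\Lambda\ge1$ put
\[
E=\{x\in\Omega':\ \ell>2\delta\ \text{ and }\ \delta\kappa_i>\Lambda\text{ for all }i\}\subset F.
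\]
On $E$ we have $\|DN\|\le1/\Lambda$. The following lemma shows that $N$ can vary appreciably along a segment only if a definite part of the segment lies outside $E$.

\begin{Lemma}\label{Lproj}
Let $x\in E$. For every unit vector $e$ and every $t>0$,
\[
|N(x+te)-N(x)|\le\frac t\Lambda+4\,\big|\{t'\in[0,t]:x+t'e\notin E\}\big|.
\]
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{lip}
|N(x')-N(x)|\le4|x'-x|\qquad(x\in E,\ x'\in\R^n).
\end{equation}
Put $y=N(x)$, $\delta=\delta(x)$, $\n=\n(y)$ and $w=N(x')-y$. The open ball with centre $y+2\delta\n$ and radius $2\delta$ does not meet $K$, so $|w|^2\ge4\delta\,\n\cdot w$. Since $|x'-N(x')|\le|x'-y|$,
\[
|w|^2\le2(x'-y)\cdot w=2(x'-x)\cdot w+2\delta\,\n\cdot w\le2|x'-x||w|+\tfrac12|w|^2 .
\]
This is \eqref{lip}.

Now fix a unit vector $e'$, and let $u(t')=e'\cdot N(x+t'e)$ and $I=\{t'\in[0,t]:x+t'e\in E\}$. By \eqref{lip}, the restriction of $u$ to $I\cup\{t\}$ is $4$-Lipschitz. Extend it to a $4$-Lipschitz function $\tilde u$ on $[0,t]$. At every non-isolated point of $I$ at which $\tilde u$ is differentiable we have $\tilde u'=u'$. Hence $|\tilde u'|\le1/\Lambda$ almost everywhere on $I$. As $0\in I$, the lemma follows on integrating $\tilde u'$.
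\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgeo}]
Let $\eta=\frac12\,20^{-n}$. A number $0<\eps\le1/640$, depending only on $n$, will be fixed in Step~3. We take $\Lambda=8/\eps$ and put $G=F\setminus E$.

\smallskip
\emph{Step 1: $\nu(G)\le C\,\W$.} By \eqref{Jbound}, on $F$ each factor of $J$ is at most $Cth$. At a point of $G$, either $\ell/2\le t<\ell$, or one factor is at most $1+\Lambda$. The contribution of the ray from $y$ to $\nu(G)$ vanishes if $h(y)=0$, and otherwise is at most
\[
C\int_{\ell/2}^{\ell}(th)^m\frac{dt}{t^{m+1}}+C\int_{\lambda/h}^\infty(th)^{m-1}\frac{dt}{t^{m+1}}\le Ch^m ,
\]
the first integral being omitted if $\ell=\infty$.

\smallskip
It remains to estimate the part of $E$ outside the shells. Fix $x\in E$, put $y_0=N(x)$, and for $s>0$ define
\[
Z_s=\{x'\in B(x,s):|N(x')-y_0|\le\eps s\},\qquad \beta(s)=1-\frac{|Z_s|}{|B(x,s)|}.
\]
Since $\|DN(x)\|<\eps$, we have $\beta(s)=0$ for all small $s$.

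\smallskip
\emph{Step 2: if $\beta(20\delta(x))\le\eta$, then $x$ lies in a shell.} Let $s=20\delta(x)$. Suppose that $K$ contains a point $y_0+re$ with $|e|=1$ and $4\eps s\le r\le s/2$. The ball $B'=B(y_0+\frac34se,s/20)$ is contained in $B(x,s)$. For $x'\in B'$ and $w=x'-y_0$ we have $w\cdot e\ge0.7s$ and $|w|\le0.8s$. Therefore
\[
|w|-|w-re|=\frac{r(2w\cdot e-r)}{|w|+|w-re|}\ge\frac{0.9\,rs}{1.6\,s}>\eps s .
\]
So $x'$ is nearer to $y_0+re$ than to any point of $\overline B(y_0,\eps s)$, and $x'\notin Z_s$. This gives $\beta(s)\ge20^{-n}>\eta$, a contradiction.

Consequently $Q=K\cap\overline B(y_0,4\eps s)$ satisfies
\[
d\le160\,\eps\,\delta(x)\le\delta(x)/4,\qquad D\ge10\delta(x)-80\,\eps\,\delta(x)\ge9\delta(x).
\]
It is a cluster, and $x\in S_Q$ because $\delta(x)\le|x-z|\le\delta(x)+d$.

\smallskip
\emph{Step 3: if $\beta(20\delta(x))>\eta$, there is a ball $B=B(x,s)$ with}
\begin{equation}\label{dense}
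\big|B\cap G\cap\{\tfrac12\eps\,\delta(x)\le\delta\le21\delta(x)\}\big|\ge c(n)|B| .
\end{equation}
Among the radii $20\cdot4^{-j}\delta(x)$, $j\ge0$, there is one, $s$, with $\beta(s)>\eta$ and $\beta(s/4)\le\eta$. For $B=B(x,s)$ we then have
\begin{equation}\label{two}
|B\setminus Z_s|>\eta|B|,\qquad |Z_{s/4}|\ge\tfrac12\,4^{-n}|B|,\qquad Z_{s/4}\subset Z_s .
\end{equation}
We claim that
\begin{equation}\label{lower}
|Z_s\setminus E|\ge c_1\eps|B|,\qquad c_1=c_1(n)>0 .
\end{equation}
This is clear if half of $Z_{s/4}$ lies outside $E$, so assume that $|Z_{s/4}\cap E|\ge|Z_{s/4}|/2$. Take $x_1\in Z_{s/4}\cap E$ and $x_2\in B\setminus Z_s$, and move from $x_1$ along the segment $[x_1,x_2]\subset B$. At any point $x'\notin Z_s$ of the segment, $|N(x')-N(x_1)|\ge3\eps s/4$. Since $2s/\Lambda=\eps s/4$, Lemma~\ref{Lproj} shows that $[x_1,x']\setminus E$ has length at least $\eps s/8$. Taking the infimum of such points $x'$, we find that
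\[
\operatorname{length}\big([x_1,x_2]\cap(Z_s\setminus E)\big)\ge\eps s/8 .
\]
On the other hand, for any Borel set $Y$,
\[
\int_B\int_B\operatorname{length}([x_1,x_2]\cap Y)\,dx_1\,dx_2\le2^{n+1}s\,|B|\,|Y| .
\]
To see this, bound the length by $2s\int_0^1\one_Y((1-\tau)x_1+\tau x_2)\,d\tau$, and integrate first in the variable whose coefficient is at least $1/2$. Taking $Y=Z_s\setminus E$ and using \eqref{two}, we obtain \eqref{lower}.

Next we show that little of $Z_s$ lies outside $F\cap\{\delta>\eps s\}$. The set $Z_s\cap\{\delta\le\eps s\}$ is contained in $\overline B(y_0,2\eps s)$, so it has measure at most $(2\eps)^n|B|$. Let $Z'$ be the set of points of $Z_s\cap(\Omega'\setminus F)$ with $\delta>\eps s$. If $\Gamma(y,t)\in Z'$, with $t<\ell(y)$, then
\[
|y-y_0|\le\eps s,\qquad |t-\delta(x)|<s,\qquad th(y)\le1 .
\]
By \eqref{lap}, $J(y,t)\le e^mJ(y,t')$ for all $0<t'<\eps s$, and the points $\Gamma(y,t')$ lie in $B(y_0,2\eps s)$. Averaging over $t'$ and using \eqref{area} twice, we get
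\[
|Z'|\le2s\cdot\frac{e^m}{\eps s}\,|B(y_0,2\eps s)|=2^{n+1}e^m\eps^{n-1}|B| .
\]
Since $n\ge3$, we can fix $\eps=\eps(n)$ so small that these two bounds add up to at most $\frac12c_1\eps|B|$. Then \eqref{lower} gives
\[
|B\cap G\cap\{\delta>\eps s\}|\ge\tfrac12c_1\eps|B| .
\]
On this set $\max\{\eps s,\delta(x)-s\}\le\delta\le\delta(x)+s$, and \eqref{dense} follows.

\smallskip
\emph{Step 4.} For $j\in\Z$ let $E_j$ be the set of points of $E\setminus\bigcup S_Q$ with $2^j\le\delta<2^{j+1}$, and let
\[
G_j=G\cap\{\eps2^{j-1}\le\delta\le42\cdot2^j\}.
\]
By Steps 2 and 3, the Hardy--Littlewood maximal function of $\one_{G_j}$ is at least $c(n)$ on $E_j$. The weak type inequality gives $|E_j|\le C|G_j|$, and hence $\nu(E_j)\le C\nu(G_j)$. The sets $G_j$ have bounded overlap, so $\sum_j\nu(E_j)\le C\nu(G)$. Step~1 completes the proof.
\end{proof}

\section{Inequalities in general domains}

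In this section $g$ denotes a non-negative Lipschitz function with compact support in $\Omega$. Define two measures on $\Omega$, finite on compact sets, by
\begin{align*}
\mu_+(g)&=\int_{\Omega'}g\,(\Delta\delta)_+\,dx,\\
\mu_-(g)&=\int_{\Omega'}g\,(\Delta\delta)_-\,dx+\int_{\{\ell<\infty\}}g(\Gamma(y,\ell))J(y,\ell)\,d\sigma(y),
\end{align*}
where $a_\pm=\max\{\pm a,0\}$. The last term is the contribution of the ridge. Integration by parts along each ray in \eqref{area} gives
\begin{equation}\label{parts}
\int_\Omega\nabla\delta\cdot\nabla g\,dx=\mu_-(g)-\mu_+(g).
\end{equation}
In the same way, if $\zeta(y,t)\ge0$ is a bounded Borel function which is Lipschitz in $t$, then
\begin{equation}\label{parts2}
\int_\Omega(\pd_t\zeta)\,g\,dx\le(\sup\zeta)\,\mu_-(g)+\int_\Omega\zeta|\nabla g|\,dx .
\end{equation}
We set
\[
r[g]=\min\Big\{\frac{\delta|\nabla g|^2}{g},|\nabla g|\Big\},\qquad \En[g]=\int_\Omega r[g]\,dx+\mu_-(g),
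\]
with $r[g]=0$ where $g=0$. Since $\theta\xi\le\min\{\xi^2,\xi\}+\theta^2$ for $\xi\ge0$ and $0\le\theta\le1$, we have almost everywhere
\begin{equation}\label{young}
\theta|\nabla g|\le r[g]+\theta^2g/\delta\qquad(0\le\theta\le1).
\end{equation}

The first lemma is a Sobolev inequality for $\En$. It requires no assumption on the curvature.

\begin{Lemma}\label{Lsob}
Let $n\ge2$ and $A_k=\{g>2^k\}$. Then
\[
\|g\|_{L^{n/m}}\le\sum_{k\in\Z}2^k|A_k|^{m/n}\le C(n)\,\En[g].
\]
\end{Lemma}

\begin{proof}
The first inequality holds because $g\le\sum_k2^k\one_{A_k}$. Put $a_k=|A_k|^{m/n}$ and
\[
e_k=2^{-k}\int_{A_k\setminus A_{k+1}}r[g]\,dx+\mu_-(A_k),
\]
so that $\sum_k2^ke_k\le2\En[g]$. Fix $k$ with $a_k>0$, and let
\[
R=|A_k|^{1/n},\qquad \theta=\min\{\delta/R,1\},\qquad \varphi=\min\{(2^{-k}g-1)_+,1\},
\]
\[
P=\int_\Omega\theta|\nabla\varphi|\,dx+\mu_-(\varphi).
\]
By \eqref{parts2} with $\zeta=\theta$ we have $\int_{\{\delta<R\}}\varphi\,dx\le RP$. It follows that $\int|\nabla(\theta\varphi)|\,dx\le2P$, and so $\|\theta\varphi\|_{L^{n/m}}\le CP$ by the Sobolev inequality in $\R^n$. As $\varphi=1$ on $A_{k+1}$, splitting this set at $\delta=R$ gives $|A_{k+1}|\le RP+(CP)^{n/m}$. Hence
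\begin{equation}\label{rec}
a_{k+1}\le a_k^{1/n}P^{m/n}+CP\le\tfrac18a_k+CP .
\end{equation}
For $0<\tau\le1$, apply \eqref{young} with $\tau\theta$ in place of $\theta$. Since $\theta^2/\delta\le1/R$, and $g\le2^{k+1}$ almost everywhere on $\{\nabla\varphi\ne0\}$, we obtain
\[
P\le\tau^{-1}e_k+2\tau|A_k|/R=\tau^{-1}e_k+2\tau a_k .
\]
With a small $\tau=\tau(n)$, \eqref{rec} becomes $a_{k+1}\le\frac14a_k+Ce_k$. This also holds when $a_k=0$. Multiply by $2^{k+1}$ and sum over $k$. The sum $\sum_k2^ka_k$ is finite, because $g$ is bounded and has compact support, so the first term on the right can be absorbed.
\end{proof}

The second lemma shows that the positive part of $\Delta\delta$ is harmless outside $F$.

\begin{Lemma}\label{Lnear}
For $n\ge2$,
\[
\mu_+(g)\le2m\lambda^{1/2}\En[g]+3m\int_F\frac g\delta\,dx .
\]
\end{Lemma}

\begin{proof}
Let $I=\int_{\Omega'\setminus F}hg\,dx$, which is finite, and let $\zeta=(\min\{th,2\lambda-th\})_+$. Then $0\le\zeta\le\lambda$. Almost everywhere, $\pd_t\zeta=h$ outside $F$ and $\pd_t\zeta\ge-2\lambda/\delta$ on $F$. By \eqref{parts2}, and \eqref{young} with $\theta=\lambda^{-1/2}\zeta$,
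\[
I\le2\lambda\int_F\frac g\delta\,dx+\lambda^{1/2}\En[g]+\lambda^{-1/2}\int_\Omega\frac{\zeta^2g}{\delta}\,dx .
\]
Outside $F$ we have $\zeta^2/\delta\le\lambda h$, and on $F$ we have $\zeta^2\le\lambda^2$. So the last term is at most $\lambda^{1/2}I+\lambda^{3/2}\int_Fg/\delta$. As $\lambda\le1/4$,
\[
I\le2\lambda^{1/2}\En[g]+2\int_F\frac g\delta\,dx .
\]
Finally, \eqref{lap} gives $\mu_+(g)\le mI+m\int_Fg/\delta$.
\end{proof}

We now bring in the exponent $p$. There is $b=b(p)\in(0,1]$ such that, for all unit vectors $e$ and all $w\in\R^n$,
\[
|\alpha e+w|^p-\alpha^p-p\alpha^{p-1}e\cdot w\ge\alpha^{p-1}b\min\{|pw|^2,|pw|\}.
\]
Indeed, the left side is a convex function of $w$ with a non-degenerate minimum, equal to zero, at $w=0$. In proving Hardy inequalities we may replace $f$ by $|f|$. So let $f\ge0$ be Lipschitz with compact support in $\Omega$, and put
\[
g=f^p/\delta^{p-1}.
\]
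Where $f>0$ we have $\nabla f=(f/\delta)(\alpha\nabla\delta+w)$ with $w=\delta\nabla g/(pg)$. Hence, almost everywhere,
\begin{equation}\label{point}
|\nabla f|^p-\alpha^p\frac{f^p}{\delta^p}\ge\alpha^{p-1}\big(\nabla\delta\cdot\nabla g+b\,r[g]\big).
\end{equation}
From now on $\lambda=\lambda(n,p)$ is fixed by $2m\lambda^{1/2}=b/8$. By \eqref{parts} and Lemma~\ref{Lnear}, every $g$ satisfies
\begin{equation}\label{coer}
\int_\Omega\Big(\nabla\delta\cdot\nabla g+\frac b4\,r[g]\Big)dx\ge\frac b8\,\En[g]-3m\int_F\frac g\delta\,dx .
\end{equation}
In particular, in every $C^2$ domain and for all $n\ge2$ and $p>1$,
\begin{equation}\label{basic}
\int_\Omega|\nabla f|^p\,dx-\alpha^p\int_\Omega\frac{f^p}{\delta^p}\,dx\ge\alpha^{p-1}\Big(\frac b8\,\En[g]-3m\int_F\frac{f^p}{\delta^p}\,dx\Big).
\end{equation}

\begin{Theorem}\label{Tgap}
Let $n\ge2$ and $1<p<\infty$. There are $\eps_0>0$ and $c>0$, depending only on $n$ and $p$, with the following property. If $\Omega\subsetneq\R^n$ is a $C^2$ domain with $\W(\Omega)\le\eps_0$, then for all $f\in\Con(\Omega)$
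\[
\int_\Omega|\nabla f|^p\,dx\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|f|^p}{\delta^p}\,dx+c\,\Big\|\frac{|f|^p}{\delta^{p-1}}\Big\|_{L^{n/(n-1)}(\Omega)} .
\]
\end{Theorem}

\begin{proof}
For a Borel set $A\subset\Omega$ and any $R>0$, Lemma~\ref{Lvol} gives
\[
\int_{F\cap A}\frac{dx}\delta\le\frac{|A|}R+C\,\W R^{n-1}.
\]
Minimizing over $R$, we bound the left side by $C\,\W^{1/n}|A|^{m/n}$. So, by Lemma~\ref{Lsob},
\[
\int_F\frac g\delta\,dx\le\sum_k2^k\int_{F\cap A_k}\frac{dx}\delta\le C\,\W^{1/n}\En[g].
\]
If $\W$ is small, the right side of \eqref{basic} is therefore at least $c\,\En[g]$. Another application of Lemma~\ref{Lsob} finishes the proof.
\end{proof}

\begin{Example}
Let $\Omega=\{x_n>\phi(x')\}$ with $\phi\in C^2(\R^{n-1})$. Then $h\le|D^2\phi|(1+|\nabla\phi|^2)^{-1/2}$, so $\W(\Omega)\le\int|D^2\phi|^{n-1}dx'$. The sharp inequality holds whenever this integral is at most $\eps_0$. These domains have infinite inradius, and their mean curvature may be unbounded in both directions.
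\end{Example}

\begin{Corollary}\label{Cconst}
If $1<p<n$, every $C^2$ domain satisfies
\[
c(p,\Omega)\ge\frac{\alpha^p}{1+C(n,p)\,\W(\Omega)^{p/n}} .
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{Lvol} with $s=0$, the symmetric decreasing rearrangement of $\one_F\delta^{-p}$ is at most $C\,\W^{p/n}|x|^{-p}$. The inequalities of Hardy--Littlewood and P\'olya--Szeg\H{o}, together with the classical Hardy inequality in $\R^n$, give $\int_F|f|^p\delta^{-p}\le C\,\W^{p/n}\int|\nabla f|^p$. Insert this in \eqref{basic}.
\end{proof}

To pass from $F$ to a set of finite quasihyperbolic volume, we treat the shells separately. Let $p'=p/(p-1)$.

\begin{Lemma}\label{Lfield}
Let $1<p\le(n+1)/2$. There is $L=L(p)\ge2$ such that, for each cluster $Q$, some vector field $X$, smooth on $\{\rho>d\}$, satisfies
\[
-\dv X-(p-1)|X|^{p'}\ge\frac{\alpha^p}{\delta^p},\qquad |X|\le\frac{C(p)}{\delta^{p-1}}
\]
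on $S_Q\cap\{\rho>Ld\}$.
\end{Lemma}

\begin{proof}
Put $t=\rho-d$, $\xi=d/\rho$, $k=2p-1$ and
\[
X=-\alpha^{p-1}t^{1-p}(1-k\xi)\nabla\rho .
\]
For $\xi\le1/k$, a direct calculation gives
\begin{align*}
\alpha^{1-p}t^p\big(-\dv X-(p-1)|X|^{p'}\big)
={}&\big(m(1-\xi)-(p-1)\big)(1-k\xi)\\
&+k\xi(1-\xi)-(p-1)\alpha(1-k\xi)^{p'} .
\end{align*}
The hypothesis on $p$ says that $m\ge2(p-1)$. So the right side is at least
\[
(p-1)(1-2\xi)(1-k\xi)+k\xi(1-\xi)-(p-1)\alpha(1-k\xi)^{p'}=\alpha+\xi+O(\xi^2),
\]
where we have used $\alpha p'=1$. This is at least $\alpha$ for $\xi\le1/L$ if $L\ge\max\{2,k\}$ is large enough. Both assertions follow, because $\delta/2\le t\le\delta$ by \eqref{shell}.
\end{proof}

Suppose that $n\ge3$, $1<p\le(n+1)/2$ and $\W<\infty$, so that there are finitely many clusters. Define a Lipschitz function $\vartheta$ by
\[
\vartheta=\frac\pi2\min\Big\{1,\ \Big(\frac{\rho}{Ld}-1\Big)_+,\ \Big(2-\frac{4\rho}D\Big)_+\Big\}\quad\text{on }S_Q,
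\]
and $\vartheta=0$ outside the shells. Let
\[
T_Q=S_Q\cap\big(\{\rho<2Ld\}\cup\{\rho>D/4\}\big),\qquad T=\bigcup_QT_Q,
\]
\[
\Sigma=T\cup\Big(F\setminus\bigcup_QS_Q\Big).
\]
On $S_Q\setminus T_Q$ we have $\vartheta=\pi/2$. Together with \eqref{shell}, this gives
\begin{equation}\label{cut}
|\nabla\vartheta|\le\frac\pi\delta\,\one_T\ \text{ a.e.},\qquad F\cap\{\cos\vartheta\ne0\}\subset\Sigma .
\end{equation}
Each $T_Q$ lies in the union of two annuli whose radii have bounded ratio, so $\nu(T_Q)\le C$ by \eqref{shell}. Lemma~\ref{Lcluster} and Theorem~\ref{Tgeo} now yield
\begin{equation}\label{sigma}
\nu(\Sigma)\le C(n,p)\,\W .
\end{equation}

\begin{Theorem}\label{Tmain}
Let $\Omega\subsetneq\R^n$, $n\ge3$, be a $C^2$ domain. Suppose either that $1<p\le(n+1)/2$, or that $1<p<\infty$ and $\R^n\setminus\Omega$ has no bounded component. Then there is a Borel set $\Sigma\subset\Omega$ with $\int_\Sigma\delta^{-n}dx\le C\,\W(\Omega)$ such that
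\begin{equation}\label{main}
\int_\Omega|\nabla f|^p\,dx\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\{1-C\one_\Sigma\}\frac{|f|^p}{\delta^p}\,dx
\end{equation}
for all $f\in\Con(\Omega)$. The constant $C$ depends only on $n$ and $p$. In the second case one can take $\Sigma=F$.
\end{Theorem}

\begin{proof}
If $\W=\infty$, take $\Sigma=F$ and use \eqref{basic}. Let $\W<\infty$. In the second case there are no clusters, and the result follows from \eqref{basic} and Theorem~\ref{Tgeo}.

In the first case take $\Sigma$ as in \eqref{sigma}, replace $f$ by $|f|$, and put $\omega=\cos^2\vartheta$. By \eqref{cut}, $|\nabla\omega|\le\pi\delta^{-1}\one_T$. We estimate separately the parts of the integral with weights $\omega$ and $1-\omega$.

The increasing function $\phi(\xi)=\min\{\xi^2,\xi\}$ satisfies $\phi(\xi+\xi')\le4\phi(\xi)+4\xi'$. Since $r[g]=(g/\delta)\,\phi(\delta|\nabla g|/g)$, it follows that
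\[
r[\omega g]\le4\omega\,r[g]+4g|\nabla\omega| .
\]
Multiplying \eqref{point} by $\omega$, we obtain
\[
\omega\Big(|\nabla f|^p-\alpha^p\frac{f^p}{\delta^p}\Big)\ge\alpha^{p-1}\Big(\nabla\delta\cdot\nabla(\omega g)+\frac b4\,r[\omega g]-2g|\nabla\omega|\Big).
\]
Now integrate, and apply \eqref{coer} to $\omega g$. In view of \eqref{cut},
\begin{equation}\label{half1}
\int_\Omega\omega\Big(|\nabla f|^p-\alpha^p\frac{f^p}{\delta^p}\Big)dx\ge-C\int_\Sigma\frac{f^p}{\delta^p}\,dx .
\end{equation}

On each shell, $1-\omega$ vanishes for $\rho\le Ld$ and on the outer boundary. With $X$ as in Lemma~\ref{Lfield}, Young's inequality gives
\[
|\nabla f|^p\ge X\cdot\nabla(f^p)-(p-1)|X|^{p'}f^p .
\]
Multiply by $1-\omega$, integrate by parts, and sum over the shells. This gives
\begin{equation}\label{half2}
\int_\Omega(1-\omega)\Big(|\nabla f|^p-\alpha^p\frac{f^p}{\delta^p}\Big)dx\ge-\int_T|X||\nabla\omega|f^p\,dx\ge-C\int_\Sigma\frac{f^p}{\delta^p}\,dx .
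\end{equation}
The sum of \eqref{half1} and \eqref{half2} is \eqref{main}.
\end{proof}

\section{Negative eigenvalues}

In this section $n\ge3$ and $p=2$, and we may take all functions to be real. Let
\[
\fq[f]=\int_\Omega\Big(|\nabla f|^2-\frac{f^2}{4\delta^2}\Big)dx .
\]
For a real locally integrable $V$, let $\Nn(V)$ be the supremum of the dimensions of the subspaces of $\Con(\Omega)$ on which $\fq[f]-\int Vf^2$ is negative definite. When this form is bounded below and closable, $\Nn(V)$ is the dimension of the negative spectral subspace of the operator $-\Delta-1/(4\delta^2)-V$ associated with its closure.

\begin{Theorem}\label{Tclr}
Let $\Omega\subsetneq\R^n$, $n\ge3$, be a $C^2$ domain, and let $V\ge0$.
\begin{enumerate}
\item[(i)] $\Nn(0)\le C(n)\,\W(\Omega)$.
\item[(ii)] If $\R^n\setminus\Omega$ has no bounded component, then
\[
\Nn(V)\le C(n)\Big(\int_{\pd\Omega}h^{n-1}\,d\sigma+\int_\Omega V^{n/2}\,dx\Big).
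\]
\item[(iii)] For every $\gamma>0$, with no condition on the complement,
\[
\gamma\int_0^\infty\Nn(V-\tau)\,\tau^{\gamma-1}d\tau\le C(n,\gamma)\Big(\int_{\pd\Omega}h^{n-1+2\gamma}\,d\sigma+\int_\Omega V^{\gamma+n/2}\,dx\Big).
\]
\end{enumerate}
\end{Theorem}

The left side of (iii) is $\sum_j\tau_j^\gamma$, where $-\tau_j$ are the negative eigenvalues. So (iii) is a Lieb--Thirring inequality. With $V=0$, it bounds the Brezis--Marcus constant from below in terms of the norm of $h$ in $L^q(\pd\Omega)$, for any $q>n-1$.

We compare $\fq$ with a form which is always positive. For Lipschitz $f$ with compact support in $\Omega$, write $f=\delta^{1/2}v$. By \eqref{parts},
\begin{equation}\label{tform}
\ft[f]:=\fq[f]+\int_{\Omega'}\frac{(\Delta\delta)_+}{2\delta}f^2\,dx=\int_\Omega\delta|\nabla v|^2\,dx+\tfrac12\mu_-(v^2).
\end{equation}
Since $r[v^2]\le4\delta|\nabla v|^2$, we have $\En[v^2]\le4\ft[f]$. Lemma~\ref{Lnear}, in which $2m\lambda^{1/2}\le1/8$, therefore gives
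\begin{equation}\label{qt}
2\fq[f]\ge\ft[f]-3m\int_F\frac{f^2}{\delta^2}\,dx .
\end{equation}

\begin{Lemma}\label{Lclr}
Let $0\le U\in L^{n/2}(\Omega)$. Any space of compactly supported Lipschitz functions on which $\ft[f]-\int Uf^2$ is negative definite has dimension at most $C(n)\int U^{n/2}dx$.
\end{Lemma}

\begin{proof}
Put $q=2n/(n-2)$. We use the following result of Frank, Lieb and Seiringer \cite[Theorem~2.1]{FLS}, which extends that of Levin and Solomyak \cite{LS}. Let $\ft$ be a closed, real, non-negative form in $L^2(\Omega)$, and let $\psi>0$ be measurable. Assume that the maps $f\mapsto|f|$, for real $f$, and $f\mapsto\min\{f,\psi\}$, for $f\ge0$, preserve the form domain and do not increase $\ft$. Assume also that $\psi^{-1}\mathcal Q$ is dense in $L^2(\Omega,\psi^qdx)$ for some form core $\mathcal Q$. If $\ft[f]\ge S\|f\|_q^2$ with $S>0$, then $\ft-U$ has at most $e^{n/2-1}S^{-n/2}\int U^{n/2}$ negative eigenvalues.

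Our $\ft$ is a non-negative Schr\"odinger form with a locally bounded potential, by \eqref{lap}. So it is closable, and the compactly supported Lipschitz functions form a core. With $\psi=\delta^{1/2}$, the density condition is clear. The two contraction properties are evident on the core from \eqref{tform}, and pass to the closure by lower semicontinuity.

It remains to prove the Sobolev inequality with $S=S(n)$, and we may take $f\ge0$ in the core. Let $s=2m/(n-2)$, so that $sn/m=2(s-1)=n(s-2)=q$. Since $|\nabla f|\le\delta^{1/2}|\nabla v|+f/(2\delta)$, the $L^1$ Sobolev inequality for $f^s$ and H\"older's inequality give
\begin{align*}
\|f\|_q^s&\le C\int_\Omega f^{s-1}\delta^{1/2}|\nabla v|\,dx+C\int_\Omega f^{s-2}v^2\,dx\\
&\le C\|f\|_q^{s-1}\ft[f]^{1/2}+C\|f\|_q^{s-2}\|v^2\|_{n/m}.
\end{align*}
By Lemma~\ref{Lsob}, $\|v^2\|_{n/m}\le C\ft[f]$. Hence $\|f\|_q^2\le C\ft[f]$.
\end{proof}

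\begin{proof}[Proof of Theorem~\ref{Tclr}]
Put $U=2V+3m\one_F\delta^{-2}$. By \eqref{qt} and Lemma~\ref{Lclr},
\[
\Nn(V-\tau)\le C\int_\Omega(U-2\tau)_+^{n/2}\,dx\qquad(\tau\ge0).
\]
For $\tau=0$ this and Theorem~\ref{Tgeo} give (ii). Integrating in $\tau$ and using Lemma~\ref{Lvol} gives (iii).

To prove (i), assume that $\W<\infty$. As $2\le(n+1)/2$, we may use $\vartheta$, $T$, $\Sigma$ and $X$ from Section~3. Put $f_1=f\cos\vartheta$ and $f_2=f\sin\vartheta$. The usual localization formula reads
\begin{equation}\label{ims}
\fq[f]=\fq[f_1]+\fq[f_2]-\int_\Omega|\nabla\vartheta|^2(f_1^2+f_2^2)\,dx .
\end{equation}
Completing the square in each shell and using Lemma~\ref{Lfield}, we find
\begin{equation}\label{square}
\fq[f_2]\ge\int_\Omega|\nabla f_2-f_2X|^2\,dx,
\end{equation}
where $X$ is taken to be zero on $\{\vartheta=0\}$. Thus $|X|\le C/\delta$.

Let $0<\theta<1$. The maximal dyadic cubes $I$ with $\diam I\le\theta\dist(I,K)$ tile $\Omega$, and on each of them $\theta\delta$ is comparable to $\diam I$. By \eqref{shell}, at most $C(n,\theta)$ of them meet a given $T_Q$. Let $Y$ be the union of the cubes which meet $T$. Impose on $f$ the linear conditions $\int_If_2\,dx=0$ for all these cubes. By Lemma~\ref{Lcluster} there are at most $C(n,\theta)\W$ conditions. Poincar\'e's inequality on each cube and \eqref{square} then give
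\[
\int_Y\frac{f_2^2}{\delta^2}\,dx\le\theta^2\int_Y|\nabla f_2|^2\,dx\le2\theta^2\fq[f_2]+C\theta^2\int_Y\frac{f_2^2}{\delta^2}\,dx .
\]
Fix $\theta=\theta(n)$ small. By \eqref{cut}, we get $\int|\nabla\vartheta|^2f_2^2\le\fq[f_2]$. So \eqref{ims}, \eqref{qt} and \eqref{cut} imply
\begin{equation}\label{last}
2\fq[f]\ge\ft[f_1]-C\int_\Sigma\frac{f_1^2}{\delta^2}\,dx
\end{equation}
for all $f$ satisfying the linear conditions.

Let $\fq$ be negative definite on a finite-dimensional space, and consider the subspace on which these conditions hold. By \eqref{last}, the map $f\mapsto f_1$ is injective on this subspace, and the right side of \eqref{last} is negative definite on its image. By Lemma~\ref{Lclr}, the image has dimension at most $C\nu(\Sigma)$. Together with \eqref{sigma}, this proves (i).
\end{proof}

\section{Examples}

\subsection{Exterior of a ball}
Theorem~\ref{Tmain} fails for every $p>(n+1)/2$ when $\Omega=\{|x|>1\}$, although $\W(\Omega)=|\Sph^m|$. For such $p$ we have $|n-p|<p-1$. The best Hardy constant of $\R^n\setminus\{0\}$ is $|(n-p)/p|^p<\alpha^p$, so there is $\varphi\in\Con(\R^n\setminus\{0\})$ with
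\[
\int|\nabla\varphi|^p\,dx<\alpha^p\int\frac{|\varphi|^p}{|x|^p}\,dx .
\]
Put $f_R(x)=\varphi(x/R)$ and let $R\to\infty$. Then
\[
R^{p-n}\int_\Omega\Big(|\nabla f_R|^p-\alpha^p\frac{|f_R|^p}{\delta^p}\Big)dx
\]
has a negative limit. But if $\nu(\Sigma)<\infty$, then
\[
R^{p-n}\int_\Sigma\frac{|f_R|^p}{\delta^p}\,dx\le C\nu(\Sigma\cap\supp f_R)\to0 .
\]
So \eqref{main} cannot hold with any constant $C$ and any set of finite quasihyperbolic volume.

\subsection{Rounded slit}
Let $K\subset\R^2$ be a closed convex set with $C^2$ boundary, which contains a half-line and lies within distance $1$ of it. Then $\Omega=\R^2\setminus K$ is simply connected and $\W(\Omega)=\pi$. For $p=2$, the complement of the half-line has Hardy constant approximately $0.205$, which is less than $1/4$ \cite{D}, \cite{BT}. The dilation argument just given shows that \eqref{main} fails for every $\Sigma$ with $\nu(\Sigma)<\infty$. A lacunary sequence of dilates shows that $\Nn(0)=\infty$. Thus Theorems~\ref{Tmain} and~\ref{Tclr}(i) do not extend to the plane.

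\subsection{Perforated domains}
Let $1<p<n$. Let $\Omega_k$ be the complement of the closed balls of radius $r<1/2$ centred at the points of $\Z^n\cap[0,k]^n$. Then $\W(\Omega_k)=(k+1)^n|\Sph^m|$ for every $r$, and $\delta\le\sqrt n$ on $[0,k]^n$. Points have zero $p$-capacity. So for each integer $s\ge1$ there is a non-zero $\varphi_s\in\Con((0,s)^n\setminus\Z^n)$ with
\[
\int|\nabla\varphi_s|^p\,dx\le Cs^{-p}\int|\varphi_s|^p\,dx .
\]
We take $r$ so small that $\supp\varphi_s$ misses the balls.

The choice $s=k$ gives $c(p,\Omega_k)\le C\,\W(\Omega_k)^{-p/n}$. Hence the exponent in Corollary~\ref{Cconst} is optimal.

Alternatively, fix $s=s(n,p)$ so large that $\varphi_s$ violates the sharp inequality. For $k\ge s$ there are $\lfloor k/s\rfloor^n$ translates of $\varphi_s$ with disjoint supports which violate it by the same amount. For $p=2$ this gives $\Nn(0)\ge c\,\W(\Omega_k)$. Moreover $|\varphi_s|^p\delta^{-p}\le C\delta^{-n}$, so any set $\Sigma$ in \eqref{main} has quasihyperbolic volume at least $c$ in the support of each translate. The linear dependence on $\W$ in Theorems~\ref{Tmain} and~\ref{Tclr}(i) is therefore optimal.

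\subsection{Exterior of a convex body in $\R^3$}
Let $K\subset\R^3$ be a convex body with $C^2$ boundary, let $\Omega=\R^3\setminus K$, and let $p=2$. The level surface $\{\delta=t\}$ has area
\[
A(t)=S+2Mt+4\pi t^2,\qquad S=\sigma(\pd K),\quad M=\int_{\pd K}h\,d\sigma .
\]
For $f=A(\delta)^{-1/2}w(\delta)$ with $w\in\Con(0,\infty)$, an integration by parts gives
\[
\fq[f]=\int_0^\infty\Big(w'^2-\frac{w^2}{4t^2}\Big)dt-(M^2-4\pi S)\int_0^\infty\frac{w^2}{A^2}\,dt .
\]
The first integral can be made arbitrarily small while $w=\sqrt t$ on $[1,2]$. By Minkowski's inequality \cite{S}, $M^2>4\pi S$ unless $K$ is a ball. So $c(2,\Omega)<1/4$ for every such $K$ other than a ball. For a ball, $c(2,\Omega)=1/4$ \cite{MMP} and $\W(\Omega)=4\pi$.

Nearly round ellipsoids have $\W$ arbitrarily close to $4\pi$. Hence the threshold in Theorem~\ref{Tgap} satisfies $\eps_0(3,2)\le4\pi$. We do not know whether $\W(\Omega)\le4\pi$ implies $c(2,\Omega)=1/4$ for all $C^2$ domains in $\R^3$.

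\end{document}
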